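\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\title{An Upper Bound on Pure Annihilation $B_s\to\rho\rho$ Decay\\ Including All Final State Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We bound the branching ratio of $B_s\to\rho\rho$ without using a model of
annihilation or of final state interaction (FSI). A sum rule fixes the
Cabibbo-enhanced part of the amplitude in terms of $B^0\to\phi\phi$, with
electroweak penguin terms given by the $B\to K^*\bar K^*$ modes. It follows
from flavour SU(3) and the OZI rule, and holds for arbitrary strong phases,
polarizations and intermediate states. In the symmetry limit present data give
$\mathcal B(B_s\to\rho^+\rho^-)<1.8\times10^{-6}$ and
$\mathcal B(B_s\to\rho^0\rho^0)<0.9\times10^{-6}$. The second number is about
360 times below the experimental limit $3.2\times10^{-4}$ and the published FSI
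estimate $3.29\times10^{-4}$, and 28 times below the bound from U-spin alone.
With $\omega$--$\phi$ mixing and two further symmetry violations of about
$30\%$, all taken in the least favourable direction, it becomes
$5.4\times10^{-6}$.
\end{abstract}

\section{Introduction}
In a pure annihilation $B$ decay neither valence quark of the $B$ meson reaches
the final state. The short distance amplitude is then small, and rescattering
from more abundant channels can compete with it~\cite{BGR,CCS,GLR}. For
$B_s\to\rho\rho$, Talebtash and Mehraban~\cite{TM} evaluated one particle
exchange diagrams with pion and kaon intermediate states. Their branching ratio
runs from $0.23\times10^{-4}$ to $3.29\times10^{-4}$ as a cutoff is varied.
They prefer the largest value, which is close to the SLD limit
$\mathcal B(B_s\to\rho^0\rho^0)<3.2\times10^{-4}$~\cite{SLD}. This is still the
only direct limit.

Short distance calculations give much smaller rates. In QCD factorization
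(QCDF) the result depends on end-point parameters~\cite{BRY}, which fits allow
to be large~\cite{CLLS}. The end-point divergence of the twist-two term was
removed in~\cite{LSWW}. The most recent perturbative QCD (pQCD) value is
$\mathcal B(B_s\to\rho^0\rho^0)=(0.72^{+0.11}_{-0.10})\times10^{-6}$~\cite{Chai}.
None of these calculations limits the long distance terms that it leaves out.

Such a limit can come from data, because flavour symmetry relates the complete
amplitudes. Bounds on $b\to s$ amplitudes from $b\to d$ rates were developed
in~\cite{GLNQ}, and bounds in the opposite direction in~\cite{FR}. The U-spin
partner~\cite{U} of $B_s\to\rho^+\rho^-$ is $B^0\to K^{*+}K^{*-}$, but its limit
gives only $\mathcal B(B_s\to\rho^+\rho^-)<5\times10^{-5}$. We use in addition
$B^0\to\phi\phi$, for which LHCb has reached $1.3\times10^{-8}$~\cite{phiphi}.
The two decays share a building block in QCDF~\cite{BRY,LSWW}, and Fleischer
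and Gronau proposed $B^0\to\phi\phi$ as a test of penguin annihilation in
$B_s\to\phi\phi$~\cite{FG}. What is new here is the sum rule
(\ref{sumrule}), which isolates the Cabibbo-enhanced amplitude with no
topology other than the double hairpin neglected, and the closed form bound
(\ref{main}) that follows from it. In the symmetry limit our result is
$\mathcal B(B_s\to\rho^0\rho^0)<0.9\times10^{-6}$.

Section 2 bounds the $B_s\to\rho\rho$ rate by two components of the
$B^0\to K^{*+}K^{*-}$ amplitude. Section 3 derives the sum rule for the
enhanced component and completes the bound. Section 4 examines the OZI
assumption in the one particle exchange picture of FSI and adds symmetry
breaking. Numbers are given in section 5, and section 6 is a summary.

\section{Weak amplitude of the $B_s\to\rho\rho$ decay}
We work in the Standard Model with exact isospin, treat the vector mesons as
narrow, and neglect long distance QED effects. An amplitude is a vector in
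$\mathbf C^3$ whose entries are the three transversity amplitudes, and
$\|\cdot\|$ is its length. It is the full matrix element of the weak
Hamiltonian, so it contains every absorptive and dispersive FSI contribution.
For identical mesons a factor $1/\sqrt2$ is included.

Two vector mesons with $J=0$ have $L=S$, so their flavour state is symmetric.
A $\rho\rho$ pair therefore has $I=0$ or $2$. The $b\to s$ Hamiltonian has
$\Delta I\le1$, which leaves $I=0$ and gives the known relation
\begin{equation}\label{iso}
\mathcal B(B_s\to\rho^+\rho^-)=2\,\mathcal B(B_s\to\rho^0\rho^0).
\end{equation}

Let $\lambda_p^q=V_{pb}V_{pq}^*$ with $q=d,s$. We eliminate $\lambda_c^q$ by
unitarity, choose $\lambda_u^q>0$, and define
\begin{equation}
\epsilon=\left|\frac{V_{us}}{V_{ud}}\right|,\qquad
\mu_d=\frac{\lambda_t^d}{\lambda_u^d}=-|\mu_d|e^{-i\alpha},\qquad
\mu_s=\frac{\lambda_t^s}{\lambda_u^s}=-|\mu_s|e^{i\theta}.
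\end{equation}
Here $\alpha$ is the usual angle of the unitarity triangle and
$\theta\simeq\gamma-\beta_s$. The equality of the Jarlskog invariants of the
two sectors reads
\begin{equation}\label{J}
\epsilon^2|\mu_s|\sin\theta=|\mu_d|\sin\alpha .
\end{equation}

Every amplitude has the form $X=X_u+\mu_qX_t$, where $X_u$ and $X_t$ are
complex vectors free of weak phases. The CP conjugate amplitude is
$\bar X=X_u+\mu_q^*X_t$, once the CP signs of the transversity states are
absorbed. We introduce
\begin{equation}
X^R=X_u+({\rm Re}\,\mu_q)X_t,\qquad X^I=({\rm Im}\,\mu_q)X_t .
\end{equation}
Since $X=X^R+iX^I$ and $\bar X=X^R-iX^I$, the CP averaged rate is proportional
to
\begin{equation}\label{R}
R(X)=\tfrac12\big(\|X\|^2+\|\bar X\|^2\big)=\|X^R\|^2+\|X^I\|^2 .
\end{equation}
The quantity $\sqrt{R(X)}$ is a norm. We multiply all amplitudes by one common
constant, chosen so that
\begin{equation}\label{norm}
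R(X)=\mathcal B_X\,\frac{\Omega_{B^0\to K^{*+}K^{*-}}}{\Omega_X},\qquad
\Omega=\frac{\tau_B\,|\vec p\,|}{m_B^2},
\end{equation}
where $\mathcal B_X$ is the CP averaged branching ratio without mixing effects.

Now write
\begin{align}
K&\equiv A(\bar B^0\to K^{*+}K^{*-})=T+\mu_dP,\nonumber\\
A_s&\equiv A(\bar B_s\to\rho^+\rho^-)=\epsilon\,(T_s+\mu_sP_s).
\end{align}
The reflection $d\leftrightarrow s$ exchanges the two decays operator by
operator, including all electroweak penguins. In the U-spin limit $T_s=T$ and
$P_s=P$. We need less than this, and assume only
\begin{equation}\label{r}
\|T_s\|\le r\|T\|,\qquad \|P_s\|\le r\|P\| ,
\end{equation}
with $r=1$ in the symmetry limit. The strong phases and the polarizations may
be entirely different in the two decays.

Put $R_K=R(K)$ and $f=\|K^I\|$. From $K^I=|\mu_d|\sin\alpha\,P$ and
$K^R=T-|\mu_d|\cos\alpha\,P$ we find
\begin{equation}
\|P\|=\frac{f}{|\mu_d|\sin\alpha},\qquad
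\|T\|\le\sqrt{R_K-f^2}+|\cot\alpha|\,f .
\end{equation}
The components of the $B_s$ amplitude are
$A_s^R=\epsilon(T_s-|\mu_s|\cos\theta\,P_s)$ and
$A_s^I=-\epsilon|\mu_s|\sin\theta\,P_s$. Equations (\ref{J}) and (\ref{r}) then
give
\begin{equation}
\|A_s^I\|\le\frac{rf}{\epsilon},\qquad
\|A_s^R\|\le r\Big(\epsilon\sqrt{R_K-f^2}+cf\Big),\qquad
c=\epsilon|\cot\alpha|+\frac{|\cot\theta|}{\epsilon}.
\end{equation}
Adding the squares, we have
\begin{equation}\label{W}
R(A_s)\le r^2\,W(R_K,f),\qquad
W(R_K,f)=\Big(\epsilon\sqrt{R_K-f^2}+cf\Big)^2+\frac{f^2}{\epsilon^2}.
\end{equation}

The function $W$ increases with $R_K$. With $g=\sqrt{R_K-f^2}$,
\begin{equation}
\frac{\partial W}{\partial f}=2(\epsilon g+cf)\Big(c-\frac{\epsilon f}{g}\Big)+\frac{2f}{\epsilon^2},
\end{equation}
so it also increases with $f$ as long as
\begin{equation}\label{mono}
f^2\le \frac{c^2}{c^2+\epsilon^2}\,R_K\simeq0.99\,R_K .
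\end{equation}

The measured $B_s$ branching ratio is integrated over time~\cite{DB}. Both mass
eigenstates have a width of at least $(1-y_s)/\tau_{B_s}$, where
$y_s=\Delta\Gamma_s/2\Gamma_s$. Hence
\begin{equation}\label{n}
\mathcal B(B_s\to\rho^+\rho^-)\le n\,R(A_s),\qquad
n=\frac{1}{1-y_s}\,\frac{\Omega_{B_s\to\rho\rho}}{\Omega_{B^0\to K^{*+}K^{*-}}}.
\end{equation}

Equation (\ref{W}) shows where a large rate could come from. The component
$K^R$ enters $A_s$ with the factor $\epsilon=0.23$, while $K^I$ enters with
$\sqrt{c^2+\epsilon^{-2}}=4.8$. U-spin alone cannot separate them. Maximizing
over $f$ gives the larger eigenvalue of the quadratic form in $(g,f)$, and
\begin{equation}\label{Uonly}
R(A_s)\le 23.0\,r^2R_K .
\end{equation}
To do better we must bound $f$ separately.

\section{Weak amplitudes of the related $b\to d$ decays}
Let $O_1=(\bar ub)_{V-A}(\bar qu)_{V-A}$ and
$O_2=(\bar qb)_{V-A}(\bar uu)_{V-A}$. The charm operators, the QCD penguins and
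the chromomagnetic operator are flavour triplets. Up to triplets, the
electroweak penguins $Q_9$ and $Q_{10}$ equal $\frac32O_2$ and
$\frac32O_1$~\cite{EW}. In this section we omit the non-triplet parts of $Q_7$
and $Q_8$, whose coefficients are below $4\%$ of $C_9$. The Hamiltonian is then
\begin{equation}
H=\frac{G_F}{\sqrt2}\,\lambda_u^q\sum_\pm(1+\kappa_\pm\mu_q)(C_1\pm C_2)\frac{O_1\pm O_2}{2}
+\text{triplets},
\end{equation}
where
\begin{equation}
\kappa_\pm=-\frac32\,\frac{C_{10}\pm C_9}{C_1\pm C_2}.
\end{equation}

Let $B=(B^-,\bar B^0,\bar B_s)$, and let $M_{ij}$ create the vector meson with
antiquark $i$ and quark $j$. For ideal mixing $M_{ss}=\phi$. An SU(3) invariant
with equally many upper and lower indices is a sum of products of Kronecker
symbols, and the flavour state of the two mesons is symmetric. If the operator
is not contracted with itself, either $B$ is contracted with one of the mesons,
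which gives one structure, or $B$ is contracted with the operator, which gives
two:
\begin{align}
I_1^\pm&=(BM)_uM_{uq}\pm(BM)_qM_{uu},\nonumber\\
I_2^\pm&=B_u(M^2)_{uq}\pm B_q(M^2)_{uu},\nonumber\\
I_3^\pm&=\big(B_uM_{uq}\pm B_qM_{uu}\big)\,{\rm Tr}M .
\end{align}
The triplets, and the self-contractions of $O_1\pm O_2$, give four more:
\begin{equation}
I_4=(BM^2)_q,\quad I_5=(BM)_q{\rm Tr}M,\quad
I_6=B_q{\rm Tr}M^2,\quad I_7=B_q({\rm Tr}M)^2 .
\end{equation}
This is the complete topological basis~\cite{top}. The strong interaction is
SU(3) invariant in the symmetry limit, so rescattering can change the
coefficients but cannot add a structure.

We call the coefficient of $I_2^\pm$ $(1+\kappa_\pm\mu_d)a_\pm$, where $a_\pm$
has no weak phase. The coefficients of $I_4$, $I_6$ and $I_7$ are called $p$,
$w$ and $h$, and each has arbitrary $u$ and $t$ parts. The structures
$I_1^\pm$, $I_3^\pm$ and $I_5$ contain neither $K^*\bar K^*$ nor $\phi\phi$ for
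$q=d$ and an initial $B^-$ or $\bar B^0$. Reading off the other terms, we get
\begin{align}
K=A(\bar B^0\to K^{*+}K^{*-})&=2w+(1+\kappa_+\mu_d)a_+-(1+\kappa_-\mu_d)a_-,\nonumber\\
K_c=A(B^-\to K^{*-}K^{*0})&=p+(1+\kappa_+\mu_d)a_++(1+\kappa_-\mu_d)a_-,\nonumber\\
K_0=A(\bar B^0\to K^{*0}\bar K^{*0})&=p+2w,\nonumber\\
\Phi=A(\bar B^0\to\phi\phi)&=\sqrt2\,(w+h).\label{amps}
\end{align}
Here $w$ is the penguin annihilation amplitude. In the double hairpin amplitude
$h$, each of the two vector mesons is joined to the rest of the diagram by
gluons only. Our only use of the OZI rule is to set $h=0$. Section 4 discusses
this step and relaxes it.

The penguin amplitude $p$ cancels in $D=K_c-K_0$, and (\ref{amps}) gives
\begin{equation}\label{apm}
(1+\kappa_+\mu_d)a_+=\tfrac12(D+K),\qquad
(1+\kappa_-\mu_d)a_-=\tfrac12(D-K)+2w .
\end{equation}
An amplitude $X=(1+\kappa_\pm\mu_d)a_\pm$ has a single weak phase, and so it
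obeys
\begin{equation}
X^I=k_\pm X^R,\qquad
k_\pm=\frac{\kappa_\pm\,{\rm Im}\,\mu_d}{1+\kappa_\pm\,{\rm Re}\,\mu_d}.
\end{equation}
Taking the $I$ component of the first line of (\ref{amps}) and using
(\ref{apm}), we find
\begin{equation}
K^I=2w^I+\tfrac12k_+(D+K)^R-k_-\Big[\tfrac12(D-K)+2w\Big]^R .
\end{equation}
With $2w=\sqrt2\,\Phi$ this is the sum rule
\begin{equation}\label{sumrule}
K^I=\sqrt2\,\big(\Phi^I-k_-\Phi^R\big)+k\,(K_c-K_0)^R+k'K^R,
\end{equation}
where $k=(k_+-k_-)/2$ and $k'=(k_++k_-)/2$. It holds for each polarization,
and it is exact in $\kappa_\pm$. Without electroweak penguins it says
$K^I=\sqrt2\,\Phi^I$. The exchange amplitude, including rescattering from the
abundant tree decay $B^0\to\rho^+\rho^-$, appears only in $K^R$ in that limit.

Write $R_\phi$, $R_c$ and $R_0$ for $R(\Phi)$, $R(K_c)$ and $R(K_0)$. The
Cauchy--Schwarz inequality gives
$\|\Phi^I-k_-\Phi^R\|^2\le(1+k_-^2)R_\phi$, and therefore
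\begin{equation}\label{F}
f\le F\equiv\sqrt{2(1+k_-^2)R_\phi}+|k|\Big(\sqrt{R_c}+\sqrt{R_0}\Big)+|k'|\sqrt{R_K}.
\end{equation}
Combining (\ref{iso}), (\ref{W}), (\ref{n}) and (\ref{F}), we obtain our main
result:
\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
\mathcal B(B_s\to\rho^+\rho^-)&=2\,\mathcal B(B_s\to\rho^0\rho^0)\\
&\le n\,r^2\left[\Big(\epsilon\sqrt{R_K-F^2}+cF\Big)^2+\frac{F^2}{\epsilon^2}\right].
\end{aligned}\;}
\end{equation}
It is valid whenever $F$ satisfies (\ref{mono}). Upper limits may be inserted
for all four rates. Indeed $F$ increases with each of them, and in $W$ we may
first raise $R_K$ to its limit and then raise $f$ to $F$.

The inequality loses nothing when $\kappa_\pm=0$ and $r=1$. Take a unit
polarization vector $v$ and choose
\begin{equation}
w^R=0,\qquad w^I=\sqrt{R_\phi/2}\;v,\qquad a_+-a_-=-\sqrt{R_K-2R_\phi}\;v .
\end{equation}
These amplitudes reproduce $R_\phi$ and $R_K$, and have $f=F=\sqrt{2R_\phi}$.
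For $\theta<90^\circ\le\alpha$, as in the present CKM fit, $T$ and $P$ are
antiparallel and every step leading to (\ref{W}) is an equality. In this limit
no smaller bound on $R(A_s)$ can follow from the two rates.

\section{One particle exchange, the OZI rule and symmetry breaking}
The amplitude $h$ has one more quark loop than $w$ and is suppressed relative
to it by $1/N_c$. By colour and charge conjugation each hairpin also needs at
least three gluons. We now check that one particle exchange does not undo this
suppression.

Consider the triangle diagram in which $B\to M_1M_2$ is followed by
$M_1M_2\to VV'$ through the exchange of $M_3$, as in~\cite{CCS,TM}. Let $M_1$,
$M_2$ and $M_3$ be nonets of any spin. The strong vertices have the flavour
forms ${\rm Tr}[M_1(VM_3+\eta M_3V)]$ and ${\rm Tr}[M_2(M_3V'+\eta'V'M_3)]$,
with $\eta,\eta'=\pm1$. In flavour space the loop therefore makes the
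replacements
\begin{equation}
M_1\to VM_3+\eta M_3V,\qquad M_2\to M_3V'+\eta'V'M_3,
\end{equation}
followed by the contraction $(M_3)_{ij}(M_3)_{kl}\to\delta_{il}\delta_{jk}$.
The loop integral and its form factors multiply the result by a common factor.
For a penguin weak vertex we find
\begin{align}
(BM_1M_2)_q\to{}&3(BVV')_q+\eta'(BV)_q{\rm Tr}V'+\eta\,(BV')_q{\rm Tr}V\nonumber\\
&+\eta\eta'B_q{\rm Tr}(VV').\label{loop}
\end{align}
The last term is the process $B_s\to K\bar K\to\rho\rho$ of~\cite{TM}. The same
term describes $B^0\to K^0\bar K^0\to\phi\phi$, with the same intermediate and
exchanged mesons. It contributes to $w$, and no term in (\ref{loop})
contributes to $h$.

The other weak vertices follow by counting traces. One contraction creates at
most one new closed trace, while $I_7$ has two. The vertices $I_1^\pm$,
$I_2^\pm$ and $I_4$ have none, so they cannot generate $h$. In $I_3^\pm$, $I_5$
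and $I_7$ an intermediate meson sits alone in a trace. The contraction joins
this trace to the rest, and again $h$ is not generated. The remaining case is
\begin{equation}
B_q{\rm Tr}(M_1M_2)\to B_q\Big[3(1+\eta\eta'){\rm Tr}(VV')+(\eta+\eta')\,{\rm Tr}V\,{\rm Tr}V'\Big].
\end{equation}
So at one loop $h$ arises only from the rescattering of an amplitude that is
already of penguin annihilation type. In each such diagram its size is one
third of the accompanying contribution to $w$. These statements hold for the
absorptive and the dispersive parts, and for any cutoff.

To include symmetry breaking, note that the first three lines of (\ref{amps})
need only isospin. The triplet operators and $O_1-O_2$ have $\Delta I=1/2$ for
$q=d$. Each has two independent $K^*\bar K^*$ amplitudes, which obey
$K+K_c-K_0=0$. The operator $O_1+O_2$ has three. The parameters in those lines
cover all these possibilities. We may therefore put the hairpin and all SU(3)
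breaking in the $b\to d$ sector into the last line,
\begin{equation}
\Phi=\sqrt2\,(w+\delta w),\qquad R(\delta w)\le\xi^2R(w),\qquad 0\le\xi<1 .
\end{equation}
The triangle inequality gives $\sqrt{2R(w)}\le\sqrt{R_\phi}/(1-\xi)$.

The physical mesons also differ from ideal mixing by an angle $\delta$, with
$|\delta|\simeq0.06$, and this can matter in rare decays~\cite{mix}. The state
that appears in (\ref{amps}) is then
\begin{equation}
\cos^2\!\delta\,|\phi\phi\rangle+\sqrt2\sin\delta\cos\delta\,|\phi\omega\rangle
+\sin^2\!\delta\,|\omega\omega\rangle .
\end{equation}
Both effects are covered if in (\ref{F}) we make the replacement
\begin{equation}\label{break}
\sqrt{R_\phi}\ \to\ \frac{\sqrt{R_\phi}+\sqrt2\,|\delta|\sqrt{R_{\omega\phi}}+\delta^2\sqrt{R_{\omega\omega}}}{1-\xi},
\end{equation}
where $R_{\omega\phi}$ and $R_{\omega\omega}$ refer to $B^0\to\omega\phi$ and
$B^0\to\omega\omega$. With this replacement, (\ref{main}) holds for any given
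$r$, $\xi$ and $\delta$.

We do not derive $r$ and $\xi$ from QCD. As a guide, the ratio of the
factorizable normalizations of $B_s\to\rho\rho$ and $B^0\to\phi\phi$ is
\begin{equation}
\frac{f_{B_s}f_\rho^2}{f_Bf_\phi^2}\simeq1.21\Big(\frac{213}{233}\Big)^2\simeq1.01,
\end{equation}
with the vector decay constants of~\cite{BSZ}. Below we use $r=1.3$ and
$\xi=1/3$ as allowances. Global fits of $B\to VV$ data disagree strongly with
exact SU(3)~\cite{fit}, and larger values cannot be ruled out. Our bound,
however, does not apply SU(3) to the large amplitude $p$, which cancels by
isospin. Nor does it require equal polarizations in U-spin partners.

\section{Numerical Results}
The CKM fit of~\cite{PDG} has $\lambda=0.2250$, $A=0.826$, $\bar\rho=0.159$
and $\bar\eta=0.352$. These values give
\begin{equation}
\epsilon=0.2309,\quad|\mu_d|=2.36,\quad\alpha=91.6^\circ,\quad
\theta=64.6^\circ,\quad c=2.06 .
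\end{equation}
The Wilson coefficients listed in~\cite{TM} are $C_1=1.114$, $C_2=-0.308$,
$C_9=-0.010$ and $C_{10}=0.002$. They lead to $\kappa_+=0.0149$,
$\kappa_-=-0.0127$, $k_+=0.035$ and $k_-=-0.030$. We use $|k|=0.033$ and
$|k'|=0.003$, which also cover the values $\kappa_\pm\simeq\pm0.013$
of~\cite{EW}.

The lifetimes of $B^0$, $B^+$ and $B_s$ are $1.517$, $1.638$ and $1.52$ ps. The
decay momenta for $B\to K^*\bar K^*$, $B^0\to\phi\phi$ and $B_s\to\rho\rho$ are
$2.485$, $2.435$ and $2.569$ GeV. With $y_s=0.063$ we have $n=1.07$. The rates
are collected in table 1.

\begin{table}[h]
\centering
\caption{Input data and the values of $R$ from (\ref{norm}), in units of
$10^{-6}$. Limits are at $90\%$ confidence level. Measured rates have been
raised by at least two standard deviations.}
\medskip
\begin{tabular}{lccc}
\hline
Mode & Branching ratio & Ref. & $R$ used\\
\hline
$B^0\to\phi\phi$ & $<0.013$ & \cite{phiphi} & 0.0133\\
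$B^0\to K^{*+}K^{*-}$ & $<2.0$ & \cite{PDG} & 2.0\\
$B^+\to K^{*+}\bar K^{*0}$ & $0.91\pm0.29$ & \cite{PDG} & 1.38\\
$B^0\to K^{*0}\bar K^{*0}$ & $0.47\pm0.05$ & \cite{KK} & 0.60\\
$B^0\to\omega\phi$ & $<0.7$ & \cite{PDG} & 0.70\\
$B^0\to\omega\omega$ & $1.53\pm0.34$ & \cite{ww} & 2.2\\
\hline
\end{tabular}
\end{table}

In the symmetry limit the three terms of (\ref{F}) are
\begin{equation}
F=(1.63+0.64+0.04)\times10^{-4}\simeq2.32\times10^{-4},
\end{equation}
which satisfies (\ref{mono}) by a wide margin. Then
\begin{equation}
W=(3.22+4.78)^2\times10^{-8}+1.01\times10^{-6}=1.65\times10^{-6},
\end{equation}
and (\ref{main}) gives
\begin{equation}\label{result}
\mathcal B(B_s\to\rho^+\rho^-)<1.8\times10^{-6},\qquad
\mathcal B(B_s\to\rho^0\rho^0)<0.9\times10^{-6}.
\end{equation}
A shift of $\theta$ by $2^\circ$ changes these numbers by about $4\%$. They are
evaluated at the inputs of table 1, and we do not assign them a combined
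confidence level. Table 2 shows the effect of the corrections of section 4.

\begin{table}[h]
\centering
\caption{Upper bounds on the $B_s\to\rho\rho$ branching ratios, in units of
$10^{-6}$. The quantity $F$ is in units of $10^{-4}$.}
\medskip
\begin{tabular}{lccc}
\hline
Case & $F$ & $\rho^+\rho^-$ & $\rho^0\rho^0$\\
\hline
Direct search~\cite{SLD} & -- & -- & 320\\
U-spin alone, Eq.~(\ref{Uonly}) & -- & 50 & 25\\
\hline
Symmetry limit, $\kappa_\pm=0$ & 1.63 & 1.0 & 0.5\\
\textbf{Symmetry limit} & \textbf{2.32} & \textbf{1.8} & \textbf{0.9}\\
$r=1.3$ & 2.32 & 3.0 & 1.5\\
$\xi=1/3$ & 3.13 & 3.0 & 1.5\\
$|\delta|=0.06$ & 3.40 & 3.5 & 1.8\\
$r=1.3$, $\xi=1/3$ and $|\delta|=0.06$ & 4.76 & 11 & 5.4\\
\hline
\end{tabular}
\end{table}

The value $3.29\times10^{-4}$ of~\cite{TM} refers to the neutral mode and would
need $r>19$. Even with $\xi=1/3$ and $|\delta|=0.06$ it would need $r>10$,
that is, a tenfold violation of U-spin in the amplitude. The smallest value
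quoted there, $0.23\times10^{-4}$, also exceeds the last row of table 2.

The pQCD predictions $1.47\times10^{-6}$ and $0.72\times10^{-6}$ for the
charged and neutral modes~\cite{Chai} are about $20\%$ below (\ref{result}). In
the symmetry limit, therefore, no FSI mechanism can raise the rate much above
the pQCD value. The bound also applies to QCDF fits with large end-point
parameters, such as those of~\cite{CLLS}.

\section{Summary}
We have bounded the complete $B_s\to\rho\rho$ rate, with all final state
interactions included, by the rates of $B^0\to\phi\phi$ and
$B\to K^*\bar K^*$. The bound (\ref{main}) contains no cutoff, end-point
parameter or strong phase, and without electroweak penguins the underlying
amplitude inequality is the best possible. It rests on flavour SU(3) and on the
absence of the double hairpin amplitude. One particle exchange does not
generate that amplitude from emission or penguin vertices, and violations of
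both assumptions enter through explicit parameters. We find
$\mathcal B(B_s\to\rho^0\rho^0)<0.9\times10^{-6}$ in the symmetry limit, and
$5.4\times10^{-6}$ with all our allowances combined, compared with the
experimental limit $3.2\times10^{-4}$. A signal above the larger of these two
bounds would require either much greater flavour breaking or physics beyond the
Standard Model.

\end{document}
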